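\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SW}{\mathbb{S}_{W(k)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mm}{/\!\!/}
\newcommand{\Ph}{\widehat{P}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\BC}{Bar}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
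\newtheorem{warning}[theorem]{Warning}
\newtheorem{question}{Question}

\begin{document}

\title{The bases of B\"okstedt periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hopkins--Mahowald theorem presents a perfect field $k$ of characteristic $p$ as a Thom spectrum over its spherical Witt vectors, and B\"okstedt periodicity follows from it. We determine the complete local $\E_\infty$-rings with residue field $k$ that can replace the spherical Witt vectors in these theorems. When $p\neq 0$ there is no other. In particular, a ramified $p$-adic field has no sphere spectrum in this sense. When $p=0$ there is one in each dimension, unique as an $\E_2$-ring, and the sphere degenerates to the one-dimensional example through $\E_\infty$-rings. We also prove the corresponding uniqueness statement for perfectoid rings.
\end{abstract}

\maketitle
\tableofcontents

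\section{Introduction}

Throughout, $p$ is a prime, $k$ is a perfect field of characteristic $p$, and $\SW$ is the ring of spherical Witt vectors of $k$. For $k=\Fp$ this is the $p$-complete sphere. We begin with the theorem whose scope we want to determine. The field $k$ is obtained from $W(k)$ by setting $p=0$. If this relation is imposed freely among $\E_2$-algebras, the result has a great deal of higher homotopy. If we start from $\SW$ instead, all of it cancels.

\begin{definition}\label{def:thom}
Let $B$ be an $\E_\infty$-ring and let $x\in\pi_0B$ be such that $1-x$ is a unit. This unit is a loop in $\mathrm{BGL}_1(B)$, so it determines a double loop map $\Omega^2S^3\to \mathrm{BGL}_1(B)$. We write $B\mm x$ for the Thom spectrum, an $\E_2$-$B$-algebra. For a sequence $\underline x=(x_1,\dots,x_d)$ we put $B\mm\underline x=(B\mm x_1)\otimes_B\cdots\otimes_B(B\mm x_d)$.
\end{definition}

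\begin{theorem}[Hopkins--Mahowald; see {\cite[Theorem~5.1]{ACB}} for $\Fp$ and {\cite[Theorem~3.1]{Mao}} for $k$]\label{thm:HM}
There is an equivalence of $\E_2$-$\SW$-algebras $\SW\mm p\simeq k$.
\end{theorem}

\begin{remark}
An equivalent statement is B\"okstedt periodicity, $\THH_*(k/\SW)\cong k[u]$ with $|u|=2$; see \cite{BCS,KN}. Over the discrete base $W(k)$ one gets the same graded vector space, but with a divided power multiplication. It is the polynomial multiplication that reflects the sphere.
\end{remark}

It is an old problem whether rings other than $W(k)$, above all the rings of integers of ramified $p$-adic fields, have a sphere spectrum of their own; see for instance \cite{Rognes}. Ravenel \cite{Ravenel} proposed to recognize such a spectrum by its Brown--Peterson homology, and his version was answered negatively by Lawson \cite{Lawson} and Salch \cite{Salch}. One can instead ask for a ring that is flat over $\Sph$. This was ruled out for $\mathbb Z[i]$ by Schw\"anzl, Vogt and Waldhausen \cite{SVW}, and for all ramified complete discrete valuation rings with perfect residue field in \cite{Ramzi}; see also \cite{Szafarczyk}, and \cite{Devalapurkar} for the $K(n)$-local problem.

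All of these results tie the unknown ring to the ordinary sphere, by prescribing its homology or by making it chromatically nontrivial. They say nothing about a ring that merely does for its residue field what $\SW$ does. Such a ring could a priori be a $\mathbb Z$-algebra, and it could have characteristic $p$. This is the form of the problem that we treat.

\begin{definition}
A \emph{complete local base} is a connective $\E_\infty$-ring $B$ such that $\pi_0B$ is a noetherian local ring, with maximal ideal $\m$ and residue field $k$, and $B$ is $\m$-complete. It is a \emph{B\"okstedt base of dimension $d$} if
\[ \THH_*(k/B)\cong k[u_1,\dots,u_d],\qquad |u_i|=2. \]
\end{definition}

By Proposition~\ref{prop:equiv}, this holds exactly when $B\mm\underline x\simeq k$ for a minimal set of generators $x_1,\dots,x_d$ of $\m$.

\begin{question}\label{q:main}
Which local rings are $\pi_0$ of a B\"okstedt base, and what are these bases?
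\end{question}

We do not know of an earlier treatment of Question~\ref{q:main}. To state the answer, let $P=\bigoplus_{r\geq0}P(r)$ be the free $\E_3$-$k$-algebra on a class $t$ of degree $0$ and weight $1$. Put $P_d=P^{\otimes d}$ and $\Ph_d=\prod_rP_d(r)$, so that $\pi_0\Ph_d=k[[t_1,\dots,t_d]]$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $B$ be a B\"okstedt base of dimension $d$.
\begin{enumerate}[1.]
\item If $p\neq0$ in $\pi_0B$, then $d=1$ and $B\simeq\SW$ as $\E_\infty$-rings.
\item If $p=0$ in $\pi_0B$, then $B\simeq\Ph_d$ as $\E_2$-rings.
\end{enumerate}
Conversely, the $\E_3$-structure of $\Ph_d$ extends to an $\E_\infty$-structure that makes it a B\"okstedt base of dimension $d$.
\end{theorem}

\begin{corollary}
A complete discrete valuation ring with residue field $k$ is $\pi_0$ of a B\"okstedt base if and only if it is $W(k)$ or $k[[t]]$.
\end{corollary}

\begin{remark}
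Thus local function fields do have a sphere in this sense, while ramified $p$-adic fields do not. Even $W(k)[[z]]$, which lifts to a flat $\Sph$-algebra, is not $\pi_0$ of a B\"okstedt base. There is no conflict with the results of \cite{KN} and \cite{Mao} on ramified rings. There the ramified ring takes the place of $k$, and the base is $\SW[[z]]$.
\end{remark}

The proof plays the Thom spectrum description of $k$ over $B$ against the one over $\SW$. Together they identify the mod $p$ homology of $B$ with an explicit algebra over some $\Ph_c$. When $p\ne0$ and $B\neq\SW$, this algebra cannot carry all Dyer--Lashof operations. The Cartan formula fails in the ramified case and a Nishida relation fails in the unramified case.

The two bases of dimension one are related in the same way as $W(k)$ and its associated graded ring $k[t]$.

\begin{theorem}\label{thm:degen}
The $\E_\infty$-ring $\SW$ has a complete decreasing $\E_\infty$-filtration whose associated graded is $P$, with $p$ detected by a unit multiple of $t$.
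\end{theorem}

Hill and Lawson \cite[Theorem~8.3]{HL} constructed a filtration of the sphere with this associated graded as a filtered $\E_2$-algebra. The new point is the $\E_\infty$-structure; we do not compare the two filtrations. Other multiplicative filtrations of the $p$-complete sphere are discussed in \cite[Example~2.19]{Antieau}.

Mao \cite[Theorem~1.13]{Mao} extended Theorem~\ref{thm:HM} to perfectoid rings: if $R$ is perfectoid, $\Ainf=W(R^\flat)$, and $\xi$ generates the kernel of $\Ainf\to R$, then $\Sph_{\Ainf}\mm\xi\simeq R$. We obtain a converse.

\begin{theorem}\label{thm:perfd}
Let $R$ be a perfectoid ring. Let $B$ be a connective $\E_\infty$-ring such that $A=\pi_0B$ is a finite projective $\Ainf$-algebra and $B$ is $(p,\xi)$-complete. Let $x$ be an element of the Jacobson radical of $A$ with $A/x\cong R$ as $\Ainf$-algebras. If $B\mm x$ is discrete, then $B\simeq\Sph_{\Ainf}$.
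\end{theorem}

In particular, Mao's theorem has no version for the ramified Witt vectors of $R^\flat$.

We first recall the properties of $B\mm x$ and translate periodicity into a statement about Thom spectra. Next we study $P$ and construct its $\E_\infty$-structure. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:degen}. In Section~\ref{sec:analogues} we prove Theorem~\ref{thm:perfd} and bound the commutativity of a ramified base by its ramification index. General facts about completions and bar constructions are collected in the appendix.

\begin{warning}
In characteristic $p$ we prove uniqueness only for the underlying $\E_2$-ring. We do not classify the $\E_\infty$-structures on $\Ph_d$.
\end{warning}

\begin{notation}
We identify discrete rings with their Eilenberg--Mac Lane spectra. Tensor products of spectra and of module spectra are derived. For graded objects, \emph{degree} refers to homotopy groups and \emph{weight} to the extra grading, which carries no signs. We write $\BC(E)=k\otimes_Ek$ for an augmented $k$-algebra $E$. Thus $\THH(k/B)=\BC(k\otimes_Bk)$.
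\end{notation}

\section{Recollection of versal \texorpdfstring{$\E_2$}{E2}-algebras}

By \cite[Theorem~4.10]{ACB}, the Thom spectrum of Definition~\ref{def:thom} has the following description. It makes sense for every $x$, and from now on we take it as the definition.

\begin{definition}
Let $B$ be an $\E_\infty$-ring and $x\in\pi_0B$. Then $B\mm x$ is the initial $\E_2$-$B$-algebra equipped with a null-homotopy of $x$. Equivalently, it is the free $\E_2$-algebra on the $\E_0$-algebra $B\to B/x$, where $B/x$ is the cofiber of $x$.
\end{definition}

\begin{proposition}\label{prop:versal}
Let $B$ be an $\E_\infty$-ring and $x\in\pi_0B$.
\begin{enumerate}[1.]
\item Multiplying $x$ by a unit does not change $B\mm x$. The algebra $B\mm0$ is the free $\E_2$-algebra on $B[1]$.
\item The module $B\mm x$ is the colimit of a sequence $B=M_0\to M_1\to\cdots$ with
\[ M_r/M_{r-1}\simeq B\otimes D_r,\qquad D_r=\Sigma^\infty\Conf_r(\mathbb R^2)_+\wedge_{\Sigma_r}S^r. \]
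Here $D_r$ is finite, with cells in dimensions $r,\dots,2r-1$.
\item If $B$ is connective, then $B\mm x$ is connective and almost perfect, and $\pi_0(B\mm x)=(\pi_0B)/x$.
\item If $g\colon B\to B'$ is an $\E_3$-map of $\E_\infty$-rings, then $(B\mm x)\otimes_BB'\simeq B'\mm g(x)$ as $\E_2$-$B'$-algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement follows from the universal property. The second is the cell attachment filtration \cite[Section~6.2]{GKRW}, combined with the fact that the ordered configuration space $\Conf_r(\mathbb R^2)$ is equivalent to a finite free $\Sigma_r$-complex of dimension $r-1$. The third follows from the second, since $M_1=B/x$. For the last, extension of scalars along an $\E_3$-map is an $\E_2$-monoidal left adjoint \cite[Sections~4.8.5 and~7.1.2]{HA}.
\end{proof}

\begin{remark}\label{rem:filtered}
The definition also applies to a filtered $\E_\infty$-ring $B$ and a class $x\in\pi_0F^mB$. It commutes with passage to the underlying object and to the associated graded. The layers of the filtration above become $B\langle mr\rangle\otimes D_r$, where $B\langle n\rangle$ is the free filtered module on a generator in filtration $n$.
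\end{remark}

\begin{remark}\label{rem:witt}
For a perfect $\Fp$-algebra $\kappa$, the ring $\Sph_{W(\kappa)}$ is connective and $p$-complete, with $\pi_0=W(\kappa)$ and $\Sph_{W(\kappa)}\otimes\Fp\simeq\kappa$. Its $\E_\infty$-maps to a connective $p$-complete $B$ correspond to ring maps $\kappa\to(\pi_0B)/p$ \cite[Theorem~5.2.5, Example~5.2.7]{Ell}. Since $k$ is perfect, every complete local base is therefore an $\SW$-algebra in a canonical way.
\end{remark}

\section{Periodicity as a statement about Thom spectra}

Let $B$ be a connective $\E_\infty$-ring and $\m\subseteq\pi_0B$ an ideal with quotient $k$. Tensoring the fiber sequence of $B\to k$ with $k$, and using Proposition~\ref{prop:bar}, we get natural isomorphisms
\begin{equation}\label{eq:thh2}
\THH_2(k/B)\cong\pi_1(k\otimes_Bk)\cong\m/\m^2.
\end{equation}
For the sphere, the following argument is that of \cite{KN}.

\begin{proposition}\label{prop:equiv}
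Suppose that $x_1,\dots,x_d$ generate $\m$ and form a basis of $\m/\m^2$. Then $\THH_*(k/B)$ is a polynomial ring on classes of degree $2$ if and only if the truncation $\tau\colon B\mm\underline x\to k$ is an equivalence.
\end{proposition}

\begin{proof}
The cofiber of $\tau$ is $2$-connective and its homotopy groups are $k$-vector spaces. By Lemma~\ref{lem:nakayama}, $\tau$ is an equivalence if and only if
\[ k\otimes_B\tau\colon (k\mm0)^{\otimes d}\longrightarrow k\otimes_Bk \]
is one. This is a map of connected $\E_2$-$k$-algebras. It is surjective on $\pi_1$, and hence bijective on $\pi_1$, because both groups have dimension $d$. Its bar construction induces a ring map $k[u_1,\dots,u_d]\to\THH_*(k/B)$ that is bijective in degree $2$. This map is an isomorphism exactly when the target is polynomial on classes of degree $2$. Finally, the bar construction detects equivalences by Proposition~\ref{prop:bar}.
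\end{proof}

\begin{corollary}\label{cor:regular}
If $B$ is a B\"okstedt base of dimension $d$, then $A=\pi_0B$ is a complete regular local ring of dimension $d$.
\end{corollary}

\begin{proof}
The ring $A$ is noetherian and derived $\m$-complete, hence complete. By \eqref{eq:thh2}, $\m$ has $d$ minimal generators $\underline x$. We have $A\mm\underline x\simeq k\otimes_BA$, and this has trivial $\pi_1$ because the cofiber of $B\to A$ is $2$-connective. The Koszul complex of $\underline x$ over $A$ is a commutative differential graded algebra with null-homotopies of the $x_i$. It is therefore a retract of the $A$-module $A\mm\underline x$. So its first homology vanishes, and $\underline x$ is a regular sequence.
\end{proof}

\section{The free \texorpdfstring{$\E_3$}{E3}-algebra on one generator}

\subsection{Basic properties}

We recall the facts we need about Dyer--Lashof operations; see \cite[Theorem~III.1.1]{BMMS} and \cite[Part~III, Section~1]{CLM}.

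\begin{notation}\label{not:DL}
For an $\E_\infty$-$\Fp$-algebra $H$, the total operation
\[ Q=\sum_{i\geq0}Q^i\colon\pi_0H\longrightarrow\prod_{n\geq0}\pi_nH \]
is a ring homomorphism, by additivity and the Cartan formula. Its component of degree $0$ is $a\mapsto a^p$. We write $w(a)$ for its component of degree $2p-2$. There is no component in between, except for $Q^1a\in\pi_1H$ when $p=2$. The operation $w$, and $Q^1$ when $p=2$, are defined on $\E_3$-algebras and commute with $\E_3$-maps.
\end{notation}

The weight $r$ part of $\pi_*P$ is $H_*(\Conf_r(\mathbb R^3)/\Sigma_r;k)$.

\begin{theorem}[Cohen, {\cite[Part~III, Theorem~3.1]{CLM}}]\label{thm:cohen}
The ring $\pi_*P$ is free graded-commutative (polynomial if $p=2$) on $t$ and on classes of positive degree, finitely many in each degree. The class $w(t)$ is one of these generators. For odd $p$, their degrees are $2p-3$, $2p-2$, and numbers that are at least $2p^2-2p-2$. For $p=2$, their degrees are $2^{a+b+1}-2^a-1$ with $a,b\geq0$ not both zero.
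\end{theorem}

\begin{remark}\label{rem:gap}
For every $p$ there is no generator in degree $4p-4$. Also, each $\pi_nP_d$ is finite free over $k[t_1,\dots,t_d]$, so $\Ph_d$ is the $(t_1,\dots,t_d)$-completion of $P_d$ and $\pi_*\Ph_d$ is obtained from $\pi_*P_d$ by extending scalars to $k[[t_1,\dots,t_d]]$.
\end{remark}

\subsection{A commutative model}

For a cosimplicial $k$-vector space $V$, consider the cosimplicial commutative differential graded algebra $\Sym(V[2])$, with $V$ in weight $1$. Let $S(V)$ be its totalization in graded $\E_\infty$-$k$-algebras. Let $V_n$ be the cosimplicial vector space whose normalized complex is $k$, placed in cohomological degree $n$. The homotopy of $S(V_n)$ was studied by Priddy \cite{Priddy}; we will not need his computation.

\begin{proposition}\label{prop:model}
There is an equivalence of graded $\E_3$-$k$-algebras $P\simeq S(V_2)$, and $\BC^2S(V_2)\simeq k[u]$, with $u$ of degree $2$ and weight $1$.
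\end{proposition}

\begin{proof}
Let $0\to V'\to V\to V''\to0$ be exact. In each cosimplicial degree, $\Sym(V[2])$ is free over $\Sym(V'[2])$, with quotient $\Sym(V''[2])$. In each weight, the bar construction computing this quotient has only finitely many nondegenerate terms. Totalization commutes with finite colimits, and with tensor products of cosimplicial vector spaces by the Eilenberg--Zilber theorem. Hence $S(V)\otimes_{S(V')}k\simeq S(V'')$.

For $n\geq1$ there is an exact sequence $0\to V_n\to V\to V_{n-1}\to0$ with $V$ cosimplicially homotopy equivalent to zero, so that $S(V)\simeq k$. Therefore $\BC S(V_n)\simeq S(V_{n-1})$, and $\BC^2S(V_2)\simeq S(V_0)=k[u]$.

The weight $1$ part of $S(V_2)$ is $k$ in degree $0$. It determines a graded $\E_3$-map $P\to S(V_2)$. By Proposition~\ref{prop:bar}, applying $\BC^2$ gives a map from the free $\E_1$-algebra on $k[2]$ to $k[u]$ that is an equivalence in weight $1$. That map is an equivalence, and so is the original one.
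\end{proof}

We equip $P$, $P_d$ and $\Ph_d$ with the resulting $\E_\infty$-structures.

\begin{corollary}\label{cor:exist}
We have $P\mm t\simeq k$, and $\Ph_d$ is a B\"okstedt base of dimension $d$.
\end{corollary}

\begin{proof}
Since $\THH(k/P)=\BC^2P\simeq k[u]$, Proposition~\ref{prop:equiv} gives $P\mm t\simeq k$. Hence $\Ph_d\mm\underline t\simeq k\otimes_{P_d}\Ph_d\simeq k$, and Proposition~\ref{prop:equiv} applies again.
\end{proof}

\subsection{Killing a power series of order at least two}

Killing $t$ in $P$ destroys all higher homotopy. We now show that killing a power series of higher order leaves the classes $w(t_i)$ algebraically independent. Let $C=k[w_1,\dots,w_d]$, with zero differential and with each $w_i$ of degree $2p-2$ and weight $p$.

\begin{lemma}\label{lem:gamma}
There is a map of graded $\E_2$-$k$-algebras $\gamma\colon P_d\to C$ with $\gamma(w(t_i))=w_i$.
\end{lemma}

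\begin{proof}
By taking tensor products we may assume $d=1$. Since $\BC^2P\simeq k[u]$, Proposition~\ref{prop:bar} shows that $P$ is built, as a graded $\E_2$-algebra, from one cell of weight $r$ and dimension $2r-2$ for each $r\geq1$. Let $P'$ be the algebra built from the cells of weight less than $p$. Then $P(p)/P'(p)\simeq k[2p-2]$.

The module $P'(p)$ is built from terms involving $a\geq2$ cells of total weight $p$. Such a term has dimension at most $(2p-2a)+(a-1)\leq2p-3$. Hence $\pi_{2p-2}P'(p)=0$, and $w(t)$ has nonzero image in $P(p)/P'(p)$.

Define $\gamma$ on $P'$ by the augmentation. Send the cell of weight $p$ to the multiple of $w_1$ for which $\gamma(w(t))=w_1$. The remaining cells are attached along classes of odd degree, and $C$ is even, so $\gamma$ extends over them.
\end{proof}

Since $C$ is finite-dimensional in each degree, $\gamma$ extends to an $\E_2$-map $\Ph_d\to C$.

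\begin{proposition}\label{prop:rho}
Let $f\in(t_1,\dots,t_d)^2\subseteq\pi_0\Ph_d$. Then $\gamma$ extends to a map of $\Ph_d$-modules $\rho\colon\Ph_d\mm f\to C$.
\end{proposition}

\begin{proof}
Filter $\Ph_d$ and $C$ by letting $F^m$ be the product of the parts of weight at least $m$. Then $\gamma$ is a map of filtered algebras, and $f$ lifts to $\pi_0F^2\Ph_d$. By Remark~\ref{rem:filtered}, $\Ph_d\mm f$ underlies a filtered module obtained from $\Ph_d$ by attaching cells $\Ph_d\langle2r\rangle[j]$ with $r\geq1$ and $j\leq2r-1$.

The obstruction to extending a filtered module map with target $C$ over such a cell lies in $\pi_{j-1}F^{2r}C$. As $2p-2\geq p$, the degree of a monomial of $C$ is at least its weight. So $F^{2r}C$ is $2r$-connective, and all obstructions vanish.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix a B\"okstedt base $B$ of dimension $d$, and write $A=\pi_0B$. We study
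\[ H=B\otimes_{\SW}k\simeq B\otimes\Fp. \]
This is an $\E_\infty$-$k$-algebra with $\pi_*H=H_*(B;\Fp)$ and $\pi_0H=A/p$. By Theorem~\ref{thm:HM},
\begin{equation}\label{eq:H}
H\simeq B\mm p\quad\text{as $\E_2$-$B$-algebras}.
\end{equation}
In particular $H$ is almost perfect over $B$, hence $\m$-complete. The proof has four steps:
\begin{enumerate}[1.]
\item Make $H$ an algebra over $\Ph_c$ and compute its fiber over $k$;
\item If $0\neq p\in\m^2$, identify $H$ with $\Ph_d\mm f$ and contradict the Cartan formula;
\item If $p\notin\m^2$, identify $H$ with $\Ph_{d-1}$ and deduce $d=1$ from a Nishida relation;
\item If $p=0$, recover $B$ as a retract of $H$.
\end{enumerate}

\subsection{\texorpdfstring{$H$}{H} as an algebra over \texorpdfstring{$\Ph_c$}{Pc}}

The formula in the next lemma is an instance of the relation between $\E_2$-pushouts and $\E_3$-tensor products studied in \cite{HL}.

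\begin{lemma}\label{lem:fiber}
Let $y_1,\dots,y_c\in\m$. Then $H$ is an $\E_2$-$\Ph_c$-algebra, whose unit restricts to an $\E_3$-map $P_c\to H$ with $t_i\mapsto y_i$. Moreover
\[ k\otimes_{\Ph_c}H\simeq(B\mm\underline y)\otimes_BH \]
as $\E_2$-$k$-algebras and as right $H$-modules.
\end{lemma}

\begin{proof}
Each $y_i$ gives an $\E_3$-map $P\to H$. Multiplying these, we get an $\E_3$-map $P_c\to H^{\otimes c}\to H$. It makes $H$ an $\E_2$-algebra in left $P_c$-modules, and $H$ is $(t_1,\dots,t_c)$-complete. So $H$ is the completion of $\Ph_c\otimes_{P_c}H$. By Proposition~\ref{prop:completion}, $H$ is an $\E_2$-$\Ph_c$-algebra and $k\otimes_{\Ph_c}H\simeq k\otimes_{P_c}H$.

The last term is a two-sided bar construction in $\E_2$-$k$-algebras, so it is also the extension of scalars of $k$ along $P_c\to H$. Now $k\simeq P_c\mm\underline t$ by Corollary~\ref{cor:exist}. Proposition~\ref{prop:versal} gives $k\otimes_{P_c}H\simeq H\mm\underline y\simeq(B\mm\underline y)\otimes_BH$.
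\end{proof}

\subsection{\texorpdfstring{$A$}{A} is not ramified}\label{subsec:ram}

Suppose that $p\neq0$ in $A$ and $p\in\m^2$. Choose minimal generators $x_1,\dots,x_d$ of $\m$, and apply Lemma~\ref{lem:fiber} to them. By Corollary~\ref{cor:regular} and the Cohen structure theorem, $A$ is the quotient of $W(k)[[t_1,\dots,t_d]]$ by a principal ideal. Hence
\[ \pi_0H=A/p=k[[t_1,\dots,t_d]]/(f). \]
This ring has Krull dimension $d-1$ and embedding dimension $d$. So $f\neq0$, and the order $e$ of $f$ is at least $2$. A null-homotopy of $f$ in $H$ gives a map of $\E_2$-$\Ph_d$-algebras $\phi\colon\Ph_d\mm f\to H$, which is bijective on $\pi_0$.

\begin{lemma}\label{lem:phi}
The map $\phi$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides are connective and complete. By Lemma~\ref{lem:nakayama}, it suffices to treat $k\otimes_{\Ph_d}\phi$. Its source is $k\mm0$. For its target, we use first $B\mm\underline x\simeq k$ and then $k\simeq\SW\mm p$:
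\[ k\otimes_{\Ph_d}H\simeq(B\mm\underline x)\otimes_{\SW}k\simeq(\SW\mm p)\otimes_{\SW}k\simeq k\mm0. \]
So $k\otimes_{\Ph_d}\phi$ is a map between free $\E_2$-$k$-algebras on one class of degree $1$. It is enough to show that it is nonzero on $\pi_1$.

For a connective $\Ph_d$-module $M$, the K\"unneth spectral sequence gives a natural surjection
\[ \pi_1(k\otimes_{\Ph_d}M)\longrightarrow\Tor_1^{k[[t_1,\dots,t_d]]}(k,\pi_0M). \]
The map $\phi$ induces an isomorphism on these Tor groups, and they are nonzero because $f\neq0$. This proves the claim.
\end{proof}

\begin{proposition}\label{prop:ram}
If $p\neq0$ in $A$, then $p\notin\m^2$.
\end{proposition}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:phi} and Proposition~\ref{prop:rho}, there is a $\pi_*P_d$-linear map $\rho\colon\pi_*H\to k[w_1,\dots,w_d]$ with $\rho(1)=1$. Let $\mathfrak a\subseteq\pi_*H$ be the ideal generated by the $x_i$ and, if $p=2$, by the $Q^1x_i$. These generators come from classes of $\pi_*P_d$ that $\gamma$ kills, because of their weight or their degree. Hence $\rho(\mathfrak a)=0$.

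In $\pi_0H$, write the equation $f(x)=0$ as
\[ \sum_{|\alpha|=e}c_\alpha x^\alpha=0,\qquad c_\alpha\in\pi_0H. \]
The residues $\bar c_\alpha\in k$ are the coefficients of the leading form of $f$, so they are not all zero. Apply the ring homomorphism $Q$ of Notation~\ref{not:DL}. Modulo $\mathfrak a$, the series $Q(x_i)$ begins with $w(x_i)$ in degree $2p-2$, and $Q(c_\alpha)$ begins with $\bar c_\alpha^{\,p}$ in degree $0$. The component of degree $e(2p-2)$ therefore gives
\[ \sum_{|\alpha|=e}\bar c_\alpha^{\,p}\,w(x_1)^{\alpha_1}\cdots w(x_d)^{\alpha_d}\in\mathfrak a. \]
Applying $\rho$, we find $\sum_\alpha\bar c_\alpha^{\,p}w^\alpha=0$ in $k[w_1,\dots,w_d]$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$B$}{B} is the sphere when \texorpdfstring{$p$}{p} is a regular parameter}

\begin{proposition}\label{prop:unram}
If $p\notin\m^2$, then $d=1$ and $\SW\to B$ is an equivalence.
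\end{proposition}

\begin{proof}
Put $c=d-1$, and choose $y_1,\dots,y_c$ which together with $p$ generate $\m$. By Lemma~\ref{lem:fiber}, \eqref{eq:H} and Proposition~\ref{prop:equiv},
\[ k\otimes_{\Ph_c}H\simeq B\mm(y_1,\dots,y_c,p)\simeq k. \]
Hence the unit $\Ph_c\to H$ is an equivalence, by Lemma~\ref{lem:nakayama}. If $c=0$, this says that $B\otimes_{\SW}k\simeq k$, and the same lemma shows that $\SW\to B$ is an equivalence.

Suppose that $c\geq1$. Let $J\subseteq H_*(B;\Fp)$ be the ideal of classes of positive degree. The $\E_3$-structure of $B$ and the element $y_i$ give maps of spectra
\[ \Sigma^\infty_+\Conf_r(\mathbb R^3)/\Sigma_r\longrightarrow B, \]
which induce the $i$th map $P\to H$. Since $H\simeq\Ph_c$, the ideal $J$ is generated by the images of the positive-degree homology of these spaces. The positive-degree homology of a space is stable under the dual Steenrod operations. By the Cartan formula for those operations, $J$ and $J^2$ are stable as well.

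Now use the $\E_\infty$-structure. The element $y_1$ gives a map $\Sigma^\infty_+B\Sigma_p\to B$, which sends a generator of $H_{2p-2}(B\Sigma_p;\Fp)$ to $w(y_1)$. Let $z$ be the image of a generator of $H_{4p-4}(B\Sigma_p;\Fp)$. Let $\theta$ be the first Steenrod power for odd $p$, and $\mathrm{Sq}^2$ for $p=2$. Then
\[ \theta\colon H^{2p-2}(B\Sigma_p;\Fp)\longrightarrow H^{4p-4}(B\Sigma_p;\Fp) \]
is an isomorphism of one-dimensional spaces. Indeed, for a generator $s\in H^2(BC_p;\Fp)$ we have $\theta(s^{p-1})=-s^{2p-2}$. So the dual operation takes $z$ to a unit multiple of $w(y_1)$.

By Remark~\ref{rem:gap} we have $z\in J^2$, and therefore $w(y_1)\in J^2$. But $w(y_1)$ is one of the free generators of Theorem~\ref{thm:cohen}, a contradiction.
\end{proof}

\subsection{Conclusion: the case of characteristic \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Propositions~\ref{prop:ram} and~\ref{prop:unram}, and the converse is Corollary~\ref{cor:exist}.

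Suppose that $p=0$ in $A$. By \eqref{eq:H}, a null-homotopy of $p$ gives a map of $\E_2$-$B$-algebras $H\to B$. Apply Lemma~\ref{lem:fiber} to minimal generators $x_1,\dots,x_d$ of $\m$, and consider the composite $\E_2$-map $\psi\colon\Ph_d\to H\to B$. We have
\[ k\otimes_{\Ph_d}B\simeq(k\otimes_{\Ph_d}H)\otimes_HB\simeq(B\mm\underline x)\otimes_BH\otimes_HB\simeq B\mm\underline x\simeq k. \]
The map $k\otimes_{\Ph_d}\psi$ is bijective on $\pi_0$, so it is an equivalence. Both $\Ph_d$ and $B$ are connective and complete. Hence $\psi$ is an equivalence by Lemma~\ref{lem:nakayama}.
\end{proof}

\subsection{An intermezzo: degenerating the sphere to \texorpdfstring{$P$}{P}}

Let $X^\bullet$ be the cosimplicial $\E_\infty$-$\SW$-algebra obtained by left Kan extension from the constant diagram $k$ on $\Delta_{\leq1}$. Thus $X^m$ is the tensor of the $\SW$-algebra $k$ with the space $K^m=\mathrm{sk}_1\Delta^m$, the complete graph on $m+1$ vertices. In particular $X^0=X^1=k$ and $X^2=\THH(k/\SW)$. Put
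\[ F^rT=\Tot\tau_{\geq2r}X^\bullet,\qquad T=F^0T. \]
This is a complete filtered $\E_\infty$-$\SW$-algebra.

\begin{lemma}
The associated graded of $T$ is $P$, as a graded $\E_\infty$-ring.
\end{lemma}

\begin{proof}
The graph $K^m$ is equivalent to a wedge of $\binom m2$ circles. So $X^m$ is a tensor product over $k$ of $\binom m2$ copies of $\THH(k/\SW)$. By B\"okstedt periodicity, $\pi_*X^\bullet=\Sym(\pi_2X^\bullet)$, and $\pi_2X^m$ has dimension $\binom m2$. By the Dold--Kan correspondence, $V_2$ is the only cosimplicial vector space with these dimensions.

Graded $k$-modules whose weight $r$ part lies in degree $2r$ form an ordinary symmetric monoidal category, that of graded vector spaces. So the associated graded of $\tau_{\geq2*}X^\bullet$ is $\Sym(V_2[2])$ as a cosimplicial graded $\E_\infty$-algebra. Its totalization is $S(V_2)=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degen}]
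It remains to identify $T$ with $\SW$. Since the filtration is complete and $P$ is connective, every $F^rT$ is connective. So $t$ lifts to a class $x\in\pi_0F^1T$.

Form $M=T\mm x$ in filtered modules. The stages $M_r$ of Remark~\ref{rem:filtered} are finite modules, hence complete, and each $F^m(M/M_r)$ is $(r+1)$-connective. So $\lim_mF^mM$ is $r$-connective for every $r$, which means that $M$ is complete. Its associated graded is $P\mm t\simeq k$. Hence $T\mm x\simeq k$.

Being a limit of the $X^m$, the ring $T$ is $(p,x)$-complete. Thus $\pi_0T$ is local, with maximal ideal $\m=(x)$. Now $X^\bullet$ is a cosimplicial $T$-algebra that is constant on $\Delta_{\leq1}$. It therefore receives a map from the left Kan extension formed in $T$-algebras. In degree $2$, this gives a retraction of
\[ \THH(k/\SW)\longrightarrow\THH(k/T). \]
By \eqref{eq:thh2}, $p\notin\m^2$, so $p$ is a unit multiple of $x$. Consequently $T\otimes_{\SW}k\simeq T\mm p\simeq k$, and $\SW\to T$ is an equivalence by Lemma~\ref{lem:nakayama}.
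\end{proof}

\section{Analogues}\label{sec:analogues}

\subsection{Perfectoid rings}

We reduce to perfect fields by base change of spherical Witt vectors, as in \cite[Section~5.2]{Mao}. We use that $\Ainf$ is $(p,\xi)$-complete, that $\xi$ is not a zero divisor, and that the Witt coordinates $(\xi_0,\xi_1,\dots)$ of $\xi$ have $\xi_1$ invertible \cite[Section~3]{BMS}. We also use that $\Sph_{\Ainf}$ is $(p,\xi)$-complete \cite[Section~4.2]{Mao}.

\begin{proof}[Proof of Theorem~\ref{thm:perfd}]
By Remark~\ref{rem:witt}, the map $\Ainf\to A$ lifts to an $\E_\infty$-map $\Sph_{\Ainf}\to B$. Let $\kappa$ be the residue field of a maximal ideal of $\Ainf$. It is a quotient of $R^\flat$, hence perfect. The surjection $\Ainf\to W(\kappa)$ takes $\xi$ to a unit multiple of $p$. Put $B'=B\otimes_{\Sph_{\Ainf}}\Sph_{W(\kappa)}$. Since $B\mm x\simeq R\simeq\Sph_{\Ainf}\mm\xi$, we get
\[ B'\mm x\simeq\Sph_{W(\kappa)}\mm p\simeq\kappa. \]

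The ring $\pi_0B'$ is finite free over $W(\kappa)$. It is a quotient of $A$, so $x$ lies in its Jacobson radical. Hence it is local, with maximal ideal $(x)$ and with $p\neq0$. Completing $B'$ at $p$ changes neither $\pi_0B'$ nor $B'\mm x$, and so yields a B\"okstedt base with residue field $\kappa$. By Theorem~\ref{thm:main}, $\pi_0B'=W(\kappa)$.

Thus $\Ainf\to A$ is a map of finite projective modules that is bijective modulo every maximal ideal, so it is an isomorphism. Then $x$ is a unit multiple of $\xi$, and $R\otimes_{\Sph_{\Ainf}}B\simeq B\mm\xi\simeq R$. Lemma~\ref{lem:nakayama}, for the ideal $(\xi)$, finishes the proof.
\end{proof}

\subsection{Less commutative bases}

The algebra $B\mm x$ is defined, using right modules, for any $\E_3$-ring $B$. Our argument in the ramified case needs only a bounded amount of commutativity.

\begin{proposition}\label{prop:En}
Let $A$ be a totally ramified extension of $W(k)$ of degree $e\geq2$, with uniformizer $x$. Let $B$ be a connective $\E_n$-$\SW$-algebra, $n\geq3$, with $\pi_0B=A$ and $B\mm x\simeq k$. Then $n\leq2e+1$.
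\end{proposition}

\begin{proof}
Suppose that $n\geq2e+2$. Then $H=B\otimes_{\SW}k$ is an $\E_n$-$k$-algebra with $\pi_0H=k[x]/x^e$, so it is automatically $x$-complete. Lemma~\ref{lem:fiber} with $c=1$ and Lemma~\ref{lem:phi} with $f=t^e$ hold with the same proofs. The proof of Proposition~\ref{prop:ram} then uses only the Cartan formula for $Q(x^e)$ through degree $e(2p-2)$. The operations involved have lower index at most $2e\leq n-2$. In that range they are defined on $\E_n$-algebras and satisfy the Cartan formula \cite[Part~III, Theorem~1.1]{CLM}. So we reach the same contradiction.
\end{proof}

We do not know whether this bound is close to being sharp.

\begin{question}
Given $n$, is there a ramified $A$ that admits an $\E_n$-ring $B$ as in Proposition~\ref{prop:En}?
\end{question}

\appendix
\section{Recollection of completions and bar constructions}

\subsection{Complete modules}

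Let $E$ be a connective $\E_\infty$-ring and $I\subseteq\pi_0E$ a finitely generated ideal.

\begin{proposition}[{\cite[Section~7.3]{SAG}}]\label{prop:completion}
An $E$-module is $I$-complete if and only if its homotopy groups are derived $I$-complete. Completion is a localization compatible with tensor products. It preserves connective modules and does not change $(\pi_0E/I)\otimes_E-$. If $E$ is $I$-complete, then so is every almost perfect $E$-module.
\end{proposition}

\begin{lemma}\label{lem:nakayama}
A map of connective $I$-complete $E$-modules is an equivalence if it becomes one after applying $(\pi_0E/I)\otimes_E-$.
\end{lemma}

\begin{proof}
If the cofiber is nonzero, its lowest nonzero homotopy group $L$ is derived $I$-complete and satisfies $L=IL$. This forces $L=0$ \cite[Tag~0G1U]{Stacks}.
\end{proof}

\subsection{Bar constructions and cells}

A $k$-algebra is \emph{connected} if it is connective with $\pi_0=k$. A nonnegatively graded $k$-algebra is \emph{weight-connected} if its weight $0$ part is $k$. In both cases it is canonically augmented.

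\begin{proposition}\label{prop:bar}
The functor $\BC$ takes augmented $\E_n$-$k$-algebras to augmented $\E_{n-1}$-$k$-algebras and commutes with tensor products. Moreover:
\begin{enumerate}[1.]
\item It takes the free $\E_n$-algebra on $V$ to the free $\E_{n-1}$-algebra on $V[1]$.
\item If $E$ is connected, then $\pi_2\BC(E)\cong\pi_1E$. If $E$ is weight-connected, then $\BC(E)(1)\simeq E(1)[1]$. On either class of algebras, $\BC$ detects equivalences.
\item A connective weight-connected $\E_2$-algebra $E$ can be built by attaching $\E_2$-cells in order of weight, with the cells of weight $r\geq1$ and dimension $j$ indexed by a basis of $\pi_{j+2}\BC^2(E)(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first and third statements, see \cite[Theorems~11.21, 13.7 and~13.8]{GKRW}. For the second, filter $\BC(E)$ by skeleta. The layers are $(\overline E[1])^{\otimes s}$, where $\overline E$ is the augmentation ideal, and this gives the two formulas. If a map is not an equivalence, consider the lowest degree, respectively weight, in which its cofiber is nonzero. The corresponding part of the layer $s=1$ cannot be cancelled by the layers $s\geq2$.
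\end{proof}

\end{document}
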